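\documentclass[10pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calT}{\mathcal T}
\newcommand{\EE}{\mathbb E}

\title{\bf\Large Tur\'an Densities and Extremal Set Theory via Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu, Yang, and Zhu used entropy to bound the Tur\'an densities of hypergraph triangles in terms of $L$-intersecting families. We prove their theorem with one greedy deletion and one application of the Cauchy--Schwarz inequality. The same approach gives their bounds for matching and product constructions, and in every case it bounds the Tur\'an number with error term $O(n^{r-1})$.
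\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Fix an integer $r\ge2$. By an \emph{$r$-graph} $H$ we mean a collection of $r$-element subsets, the \emph{edges}, of a finite set $V(H)$. The numbers of vertices and edges are denoted by $v(H)$ and $|H|$. An $r$-graph is \emph{$\calF$-free} when none of its subgraphs is isomorphic to a member of the family $\calF$. The \emph{Tur\'an number} $\ex(n,\calF)$ is the largest size of an $\calF$-free $r$-graph on $n$ vertices, and the \emph{Tur\'an density} $\pi(\calF)$ is the limit of $\ex(n,\calF)/\binom nr$ as $n\to\infty$. Braces are dropped for a one-element family.

Few Tur\'an densities are known when $r\ge3$, and the problem is open even for $r$-graphs with three edges; see Keevash's survey \cite{Keevash11}. Frankl \cite{Frankl90} proved that the expanded triangle, whose edges are the pairwise unions of three disjoint sets of equal size, has density $1/2$. Gunderson and Semeraro \cite{GS17}, following an argument of de Caen \cite{deCaen83}, showed that the $r$-graph with three edges on $r+1$ vertices has density at most $1/r$, with equality for $r=4$.

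Chen, Liu, Yang, and Zhu \cite{CLYZ26} recently placed both upper bounds in a general framework, in which a Tur\'an density is bounded by the answer to an extremal problem about subsets of an $r$-set. Their proofs rest on three tools of Chao and Yu \cite{CY24}: an entropy formulation of Tur\'an density, a sampling lemma for partial forests, and an inequality for mixtures of random variables. We are not aware of another proof of their general bounds.

In this note we show that double counting suffices. Our model is the textbook proof of Mantel's theorem, in which the inequality $\deg(u)+\deg(v)\le n$ is summed over all edges $uv$. We sum the degrees of the $b$-subsets of an edge instead, and the extremal set problem supplies the upper bound for this sum. The closest earlier argument is the count of de Caen and Gunderson--Semeraro \cite[Proposition~14]{GS17}, which corresponds to $b=r-1$ and $\Psi=1$ in Proposition~\ref{prop:count} below. We use no entropy, supersaturation, or blow-ups.

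The forbidden hypergraphs are those of \cite{CLYZ26}, and we keep the notation used there. A \emph{partial hypergraph} $P$ consists of a finite set $V(P)$ and a list of subsets of size at most $r$, its \emph{partial edges}. The \emph{extension} of $P$ is the $r$-graph formed by enlarging each partial edge to size $r$ with new \emph{private} vertices, no new vertex being used twice. Intervals $[p,q]$ consist of integers, and $[q]\coloneqq[1,q]$. Implied constants depend on the fixed parameters but not on $n$. The density bounds in Theorems~\ref{thm:triangle}--\ref{thm:product} are Theorems~1.1--1.4 of \cite{CLYZ26}; the error terms are a by-product of the new proofs.

\subsection{Triangles and \texorpdfstring{$L$}{L}-intersecting families}

Consider integers with
\begin{equation}\label{eq:triangle}
        a\ge1,\qquad 0\le d\le c\le b,\qquad b+c-d\le r,\qquad a+b\le r.
\end{equation}
Take an $r$-set $E$, an $a$-set $A$ disjoint from $E$, and subsets $B,C\subseteq E$ of sizes $b,c$ with $|B\cap C|=d$. The triangle $T^r_{a,b,c,d}$ is the extension of the three partial edges $E$, $A\cup B$, $A\cup C$.

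A family of sets is \emph{$L$-intersecting} if the intersection size of any two distinct members lies in $L$. We denote by $\Psi(r,b,L)$ the largest size of an $L$-intersecting family of $b$-subsets of an $r$-set. The main theorem reads as follows.

\begin{theorem}\label{thm:triangle}
Suppose that \eqref{eq:triangle} holds. Let $L\coloneqq[0,d-1]\cup[b-c+d+1,b]$ and $\rho\coloneqq\Psi(r,b,L)/\binom rb$. Then
\[
        \ex(n,T^r_{a,b,c,d})\le\rho\tbinom nr+O(n^{r-1}),
        \quad\text{and hence}\quad
        \pi(T^r_{a,b,c,d})\le\rho .
\]
In particular, $\pi(T^r_{i,r-i,r-i,r-2i})\le i/r$ whenever $1\le i\le r/2$.
\end{theorem}

The cases $i=r/2$ and $i=1$ are the upper bounds of Frankl and of Gunderson and Semeraro. The order of the error term cannot be lowered in general, since $T^2_{1,1,1,0}=K_3$ and $\ex(n,K_3)=\frac12\binom n2+\frac n4+O(1)$.

An arbitrary set $L$ is obtained by forbidding several triangles at once.

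\begin{theorem}\label{thm:any-L}
Let $a,b\ge1$ with $a+b\le r$, and let $L\subseteq[0,b]$. Let $\calT^r_{a,b,L}$ consist of all $T^r_{a,b,b,j}$ with $j\in[0,b-1]\setminus L$ and $2b-j\le r$, and let $\rho\coloneqq\Psi(r,b,L)/\binom rb$. Then
\[
        \ex(n,\calT^r_{a,b,L})\le\rho\tbinom nr+O(n^{r-1}),
        \quad\text{and hence}\quad
        \pi(\calT^r_{a,b,L})\le\rho .
\]
\end{theorem}

\subsection{Matching constructions}

Consider integers with
\begin{equation}\label{eq:matching}
        s\ge2,\qquad 1\le a\le k,\qquad sk\le r.
\end{equation}
With $A$ and $E$ as before, take pairwise disjoint $k$-sets $D_1,\ldots,D_s\subseteq E$. The $r$-graph $T^r_{a,[k,s]}$ is the extension of the partial edges $E$ and $A\cup(E\setminus D_i)$, $i\in[s]$. We denote by $M(r,k,s-1)$ the largest size of a family of $k$-subsets of an $r$-set with no $s$ pairwise disjoint members. Determining this number is the matching problem of Erd\H{o}s \cite{Erdos65}.

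\begin{theorem}\label{thm:matching}
Suppose that \eqref{eq:matching} holds, and let $\rho\coloneqq M(r,k,s-1)/\binom rk$. Then
\[
        \ex(n,T^r_{a,[k,s]})\le\rho\tbinom nr+O(n^{r-1}),
        \quad\text{and hence}\quad
        \pi(T^r_{a,[k,s]})\le\rho .
\]
\end{theorem}

\subsection{Product constructions}

Let $m\ge1$, and consider integers with
\begin{equation}\label{eq:product}
        a\ge0,\qquad a+\sum_{i\in[m]}b_i\le r,\qquad
        0\le d_i\le c_i\le b_i\quad\text{and}\quad b_i+c_i-d_i\le r\quad\text{for }i\in[m].
\end{equation}
Take pairwise disjoint sets $A,E_1,\ldots,E_m$ with $|A|=a$ and $|E_i|=r$, and subsets $B_i,C_i\subseteq E_i$ of sizes $b_i,c_i$ with $|B_i\cap C_i|=d_i$. The $r$-graph $T^r_{a,b_1,c_1,d_1,\ldots,b_m,c_m,d_m}$ is the extension of the partial edges $E_1,\ldots,E_m$, $A\cup\bigcup_iB_i$, and $A\cup\bigcup_iC_i$.

\begin{theorem}\label{thm:product}
Suppose that \eqref{eq:product} holds, and let $F\coloneqq T^r_{a,b_1,c_1,d_1,\ldots,b_m,c_m,d_m}$. Let $L_i\coloneqq[0,d_i-1]\cup[b_i-c_i+d_i+1,b_i]$ and $\rho\coloneqq\max_{i\in[m]}\Psi(r,b_i,L_i)/\binom r{b_i}$. Then
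\[
        \ex(n,F)\le\rho\tbinom nr+O(n^{r-1}),
        \quad\text{and hence}\quad
        \pi(F)\le\rho .
\]
\end{theorem}

Section~\ref{sec:prelim} contains a deletion lemma that takes care of the private vertices. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} contains some remarks. The entire proof of Theorem~\ref{thm:triangle} consists of Lemma~\ref{lem:clean}, Proposition~\ref{prop:count}, and the short deduction that follows them. The only result quoted in the four proofs is the Erd\H{o}s--Ko--Rado theorem, which evaluates $\rho$ in the special case of Theorem~\ref{thm:triangle}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

For an $r$-graph $H$ and a set $B\subseteq V(H)$, let $\deg(B)$ be the number of edges containing $B$. We say that $B$ is \emph{covered} if $\deg(B)>0$. The following lemma is standard in the study of hypergraph expansions; see, for instance, Kostochka, Mubayi, and Verstra\"ete \cite{KMV15}.

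\begin{lemma}\label{lem:clean}
Let $K\ge1$. Every $n$-vertex $r$-graph can be turned, by deleting at most $K\binom n{r-1}$ edges, into an $r$-graph $H$ with the following property. If $P$ is a partial hypergraph with $V(P)\subseteq V(H)$ whose partial edges are all covered in $H$, and the extension of $P$ has at most $K$ vertices, then $H$ contains a copy of this extension.
\end{lemma}

\begin{proof}
As long as some $(r-1)$-set has degree between $1$ and $K$, delete all edges containing it. No $(r-1)$-set is treated twice, so at most $K\binom n{r-1}$ edges are lost. In the resulting $r$-graph $H$, for each edge $f$ and each $u\in f$, there are more than $K$ vertices $z$ with $(f\setminus\{u\})\cup\{z\}\in H$.

Now take the partial edges $e$ of $P$ in turn. Start from an edge $f\supseteq e$ and exchange the vertices of $f\setminus e$ one at a time, each for a vertex $z$ that is outside $V(P)$ and has not been chosen before. This is possible because at most $K$ vertices are ever excluded. The vertices chosen for $e$ serve as its private vertices.
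\end{proof}

For fixed $K$ the deletion costs $O(n^{r-1})$ edges, and it preserves $\calF$-freeness. In each of the four proofs we may therefore assume that the $\calF$-free $r$-graph $H$ has the property in Lemma~\ref{lem:clean}, with $K$ at least the number of vertices of every forbidden $r$-graph. We call such an $H$ \emph{clean}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}

The first three theorems follow from one count. The fourth needs a version of this count with several edges.

\subsection{Proof of Theorems \ref{thm:triangle} and \ref{thm:any-L}}

Fix $0\le b<r$. For an edge $E$ of an $r$-graph $H$ and an $(r-b)$-set $S\subseteq V(H)\setminus E$, put
\[
        \calB(E,S)\coloneqq\left\{B\in\tbinom Eb: S\cup B\in H\right\}.
\]

\begin{proposition}\label{prop:count}
If an $n$-vertex $r$-graph $H$ satisfies $|\calB(E,S)|\le\Psi$ for all such $E$ and $S$, then
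\[
        |H|\le\frac{\Psi}{\binom rb}\binom nr+O(n^{r-1}).
\]
\end{proposition}

\begin{proof}
Fix $E\in H$. The sum of $\deg(B)$ over $B\in\binom Eb$ counts the pairs $(B,S)$ with $B\in\binom Eb$, $|S|=r-b$, and $S\cup B\in H$. A set $S$ disjoint from $E$ occurs in at most $\Psi$ pairs. At most $rn^{r-b-1}$ sets $S$ meet $E$, and each occurs in at most $\binom rb$ pairs. Thus
\begin{equation}\label{eq:local}
        \sum_{B\in\binom Eb}\deg(B)\le\Psi\binom n{r-b}+O(n^{r-b-1}).
\end{equation}
The degrees of all $b$-sets add up to $\binom rb|H|$, so the Cauchy--Schwarz inequality and \eqref{eq:local} give
\[
        \frac{\binom rb^2|H|^2}{\binom nb}
        \le\sum_{B\in\binom{V(H)}b}\deg(B)^2
        =\sum_{E\in H}\sum_{B\in\binom Eb}\deg(B)
        \le|H|\left(\Psi\binom n{r-b}+O(n^{r-b-1})\right).
\]
The result follows, since $\binom nb\binom n{r-b}=\binom rb\binom nr+O(n^{r-1})$.
\end{proof}

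\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $H$ be clean and $T^r_{a,b,c,d}$-free. By Proposition~\ref{prop:count}, it is enough to show that each $\calB(E,S)$ is $L$-intersecting. Suppose that distinct $B,B'\in\calB(E,S)$ have $|B\cap B'|\notin L$. This means that $|B\cap B'|\ge d$ and $|B'\setminus B|\ge c-d$, so $B'$ has a $c$-subset $C$ with $|B\cap C|=d$. Since $a\le r-b$, there is an $a$-set $A\subseteq S$. The sets $E$, $A\cup B$, $A\cup C$ are covered by the edges $E$, $S\cup B$, $S\cup B'$. Hence the clean $r$-graph $H$ contains $T^r_{a,b,c,d}$, a contradiction.

For $(a,b,c,d)=(i,r-i,r-i,r-2i)$, the only excluded intersection size is $r-2i$. A family of $(r-i)$-subsets of $[r]$ is then $L$-intersecting exactly when the complements of its members pairwise intersect. The Erd\H{o}s--Ko--Rado theorem \cite{EKR61} states that, for $r\ge2i$, a pairwise intersecting family of $i$-subsets of $[r]$ has at most $\binom{r-1}{i-1}$ members. So $\rho\le\binom{r-1}{i-1}/\binom ri=i/r$.
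\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any-L}]
Let $H$ be clean and $\calT^r_{a,b,L}$-free. Suppose that distinct $B,B'\in\calB(E,S)$ have $j\coloneqq|B\cap B'|\notin L$. Then $j\le b-1$ and $2b-j=|B\cup B'|\le r$, so $T^r_{a,b,b,j}$ is forbidden. But for an $a$-set $A\subseteq S$, the covered sets $E$, $A\cup B$, $A\cup B'$ extend to a copy of it. Thus each $\calB(E,S)$ is $L$-intersecting, and Proposition~\ref{prop:count} applies with $\Psi=\Psi(r,b,L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:matching}}

\begin{proof}
Let $H$ be clean and $T^r_{a,[k,s]}$-free, and take $b=r-k$, so that $|S|=k\ge a$. Suppose that $\calB(E,S)$ has members $E\setminus D_1,\ldots,E\setminus D_s$ with $D_1,\ldots,D_s\subseteq E$ pairwise disjoint. For an $a$-set $A\subseteq S$, the covered sets $E$ and $A\cup(E\setminus D_i)$, $i\in[s]$, extend to a copy of $T^r_{a,[k,s]}$, which is impossible. Thus $|\calB(E,S)|\le M(r,k,s-1)$. Now apply Proposition~\ref{prop:count}, noting that $\binom rb=\binom rk$.
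\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

In the \emph{direct product} $G_1\times\cdots\times G_m$ of graphs, two tuples are adjacent when they are adjacent in every coordinate. As in \cite{CLYZ26}, we need Zhang's theorem \cite{Zhang12} on the independence number $\alpha$ of such a product. We include a proof for completeness and claim no novelty for it. It combines averaging over automorphisms, as in Albertson and Collins \cite{AC85}, with the splitting of an independent set used by Zhang and by Zhu \cite{Zhu11}.

\begin{lemma}[Zhang]\label{lem:zhang}
Let $G_1,\ldots,G_m$ be vertex-transitive graphs with $\alpha(G_i)\le\rho\,v(G_i)$ for all $i$. Then $\alpha(G_1\times\cdots\times G_m)\le\rho\prod_iv(G_i)$.
\end{lemma}

\begin{proof}
Products of vertex-transitive graphs are vertex-transitive, so by induction we may take $m=2$. Write $N[I]$ for the set of vertices that lie in $I$ or have a neighbour in $I$. Every independent set $I$ of $G_i$ satisfies
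\begin{equation}\label{eq:expand}
        |I|\le\rho\,|N[I]|.
\end{equation}
Indeed, let $J$ be the image of a maximum independent set under a uniformly random automorphism. Since $I\cup(J\setminus N[I])$ is independent, $|I|\le|J\cap N[I]|$, and the right side has expectation at most $\rho|N[I]|$.

Let $U$ be independent in $G_1\times G_2$. For $y\in V(G_2)$, let $U_y\coloneqq\{x:(x,y)\in U\}$, and let $I_y$ be the independent set of those vertices of $U_y$ that have no neighbour in $U_y$. For $x\in V(G_1)$, let $J_x\coloneqq\{y:x\in U_y\setminus I_y\}$. We claim that
\begin{equation}\label{eq:split}
        \text{if $y$ has a neighbour $y'\in J_x$, then $x\notin N[U_y]$.}
\end{equation}
To see this, note that $U_{y'}$ contains $x$ and a neighbour $x'$ of $x$. If $z$ equals $x$ or is adjacent to $x$, then $(z,y)$ is adjacent to $(x',y')$ or to $(x,y')$, so $z\notin U_y$.

By \eqref{eq:split}, each $J_x$ is independent. Moreover, $y\in N[J_x]$ implies $x\notin N[I_y]$: this follows from the definition of $I_y$ if $y\in J_x$, and from \eqref{eq:split} otherwise. So no pair $(x,y)$ satisfies both $x\in N[I_y]$ and $y\in N[J_x]$, and \eqref{eq:expand} gives
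\[
        |U|=\sum_y|I_y|+\sum_x|J_x|
        \le\rho\Big(\sum_y|N[I_y]|+\sum_x|N[J_x]|\Big)
        \le\rho\,v(G_1)v(G_2).\qedhere
\]
\end{proof}

The lower bound in the next proof is an instance of Sidorenko's inequality for hypergraph forests, for which see Szegedy \cite{Szegedy14}. Here it follows directly from the AM--GM inequality.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $H$ be a clean $F$-free $r$-graph on $n$ vertices with at least one edge. Put
\[
        t\coloneqq r-\sum_{i\in[m]}b_i\ge a,\qquad
        p\coloneqq\frac{r!\,|H|}{n^r},\qquad
        Q\coloneqq\frac{n^t}{t!}\,|H|^m\prod_{i\in[m]}\binom r{b_i}.
\]
Let $W$ be the number of tuples $(S,E_1,\ldots,E_m,B_1,\ldots,B_m)$ with $|S|=t$, $E_i\in H$, $B_i\in\binom{E_i}{b_i}$, and $S\cup\bigcup_iB_i\in H$. We estimate $W$ in two ways.

First fix pairwise disjoint $S,E_1,\ldots,E_m$, and let $\calA$ be the set of $(B_1,\ldots,B_m)$ that complete them to such a tuple. Let $G_i$ be the vertex-transitive graph on $\binom{E_i}{b_i}$ in which distinct sets are adjacent when their intersection size is not in $L_i$. Then $\alpha(G_i)=\Psi(r,b_i,L_i)\le\rho\,v(G_i)$. Suppose that two members $(B_i)_i$ and $(B_i')_i$ of $\calA$ are adjacent in $G_1\times\cdots\times G_m$. As in the proof of Theorem~\ref{thm:triangle}, each $B_i'$ has a $c_i$-subset $C_i$ with $|B_i\cap C_i|=d_i$. For an $a$-set $A\subseteq S$, the covered sets $E_1,\ldots,E_m$, $A\cup\bigcup_iB_i$, $A\cup\bigcup_iC_i$ then extend to a copy of $F$, a contradiction. So $\calA$ is independent, and $|\calA|\le\rho\prod_i\binom r{b_i}$ by Lemma~\ref{lem:zhang}. Only $O(n^{mr+t-1})$ choices of $S,E_1,\ldots,E_m$ are not pairwise disjoint, whence
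\begin{equation}\label{eq:upper}
        W\le\rho Q+O(n^{mr+t-1}).
\end{equation}

Next let $\Omega$ be the set of ordered partitions $(S,B_1,\ldots,B_m)$ of edges of $H$ into parts of sizes $t,b_1,\ldots,b_m$. For a uniformly random member of $\Omega$ we have $W=|\Omega|\cdot\EE\prod_i\deg(B_i)$. Put
\[
        \delta_i\coloneqq\frac{\binom r{b_i}|H|}{\binom n{b_i}}
        \quad\text{and}\quad
        Z_i\coloneqq\frac{\deg(B_i)}{\delta_i}>0.
\]
The set $B_i$ equals a given $b_i$-set $B$ with probability $\deg(B)/\big(\binom r{b_i}|H|\big)$. Hence $\EE[1/Z_i]$ is the proportion of $b_i$-sets that are covered, which is at most $1$. By the AM--GM inequality,
\[
        Z_1\cdots Z_m+\frac1{Z_1}+\cdots+\frac1{Z_m}\ge m+1,
\]
and taking expectations gives $\EE[Z_1\cdots Z_m]\ge1$. Using $\binom n{b_i}\le n^{b_i}/b_i!$, we obtain
\begin{equation}\label{eq:lower}
        W\ge|\Omega|\prod_{i\in[m]}\delta_i
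        \ge\frac{r!\,|H|}{t!\prod_ib_i!}\prod_{i\in[m]}\frac{b_i!\binom r{b_i}|H|}{n^{b_i}}
        =pQ.
\end{equation}

If $p>\rho$, then $Q$ is at least a positive constant times $n^{mr+t}$, because $\rho>0$. So \eqref{eq:upper} and \eqref{eq:lower} give $p\le\rho+O(1/n)$ in every case, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:remarks}

$\bullet$ The entropy proof passes through an inequality for ratio sequences \cite[Proposition~3.1]{CLYZ26}, which we neither need nor reprove. As these sequences are nondecreasing, that inequality implicitly gives $\pi(T^r_{a,b,c,d})\le\rho^{t/a}$, where $t\coloneqq r-b$ and $\rho$ is as in Theorem~\ref{thm:triangle}. Counting gives this bound too. Let $H$ be clean and $T^r_{a,b,c,d}$-free, and let $\sigma(B)$ be the number of $a$-sets $A$ disjoint from $B$ for which $A\cup B$ is covered. The proof of Theorem~\ref{thm:triangle}, with $A$ in place of $S$, shows that
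\[
        \sum_{B\in\binom Eb}\sigma(B)\le\Psi(r,b,L)\binom na+O(n^{a-1})
        \quad\text{for every }E\in H.
\]
By Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem~13.31]{Lovasz79}, the members of a family of $\binom xt$ sets of size $t$, with $x\ge t$ real, contain at least $\binom xa$ distinct $a$-sets. Hence $a!\,\sigma(B)\ge(t!\deg(B))^{a/t}$. Summing over $E$ and using the convexity of $x^{1+a/t}$ yields $(r!|H|/n^r)^{a/t}\le\rho+O(1/n)$.

\medskip
\noindent$\bullet$ Chen, Liu, Yang, and Zhu ask when their bounds are attained. By the previous remark, equality in Theorem~\ref{thm:triangle} with $\rho<1$ forces $a+b=r$. Furthermore, if a clean $T^r_{a,b,c,d}$-free $r$-graph has $(\rho+o(1))\binom nr$ edges, then the Cauchy--Schwarz step in Proposition~\ref{prop:count} is asymptotically tight. All but $o(n^b)$ of its $b$-sets must then have degree $(\rho+o(1))\binom n{r-b}$, which restricts the possible extremal constructions.

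%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
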